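\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\KK}{\mathsf{K}}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\diag}{diag}

\title{$q$-Breathers in the $\beta$-Fermi-Pasta-Ulam chain beyond perturbation theory: existence, exact localization length and stability thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
$q$-Breathers (QB) are periodic orbits of the Fermi-Pasta-Ulam (FPU) chain whose energy is concentrated near a seed mode $q_0$. They are known to exist for a fixed number $N$ of particles and sufficiently small energy $E$, while their localization and stability have been inferred from leading-order expansions and from numerics. We treat the $\beta$-chain with fixed ends for any fixed seed, all large $N$, and an arbitrarily large bounded range of $R=6\beta E(N+1)/\pi^2$. Outside a set of amplitudes of measure at most $\exp(-N^{1/4})$, we prove that QBs exist and that their mode energies decay exponentially over the whole spectrum at an explicit optimal rate. We also find the exact number of unstable Floquet multipliers. For $\beta<0$ the QBs are linearly stable. For $\beta>0$ there are exactly $q_0$ instability thresholds. The first lies at $R\approx1.42$ for $q_0=1$, and at $R=1+1/(8q_0^2)+O(q_0^{-4})$ for large seeds.
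\end{abstract}

\section{Introduction}

The computer experiment of Fermi, Pasta and Ulam \cite{fpu} showed that a weakly anharmonic chain can keep its energy in a few long-wavelength modes for a very long time. Flach, Ivanchenko and Kanakov \cite{prl,source} related this behaviour to periodic orbits which are localized in the space of normal modes, and named these orbits $q$-breathers.

For the chain with cubic forces (the $\beta$-model) their theory has three parts. (QB-1) For each fixed $N$, a normal mode $q_0$ can be continued to some nonzero nonlinearity. (QB-2) The first nonvanishing order of perturbation theory gives the mode energies
\begin{equation}\label{old}
E_{(2n+1)q_0}\approx\lambda^nE_{q_0},\qquad
\lambda=\Big(\frac{3\beta E_{q_0}(N+1)}{8\pi^2q_0^2}\Big)^2,
\end{equation}
which suggests delocalization near $\lambda=1$. (QB-3) A first-order calculation predicts that stability is lost at $R=6\beta E(N+1)/\pi^2=1$, the weak chaos threshold of \cite{deluca}, with further bifurcations at $R=4,9,\dots$. The continuation in (QB-1) is not uniform in $N$. Hence it does not show that the orbits exist at the energies $E\sim1/N$ to which (QB-2) and (QB-3) refer.

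Later work has gone in two directions. Perturbative and numerical studies produced scaling laws \cite{kanakov,flachponno} and $q$-tori \cite{qtori}. They also revealed resonances between overtones of the QB frequency and distant modes, which cause peaks in the tail, bifurcations and instabilities \cite{penati,karve}. Rigorous studies gave KAM tori at fixed $N$ \cite{rink} and localization over long but finite times at large $N$ \cite{bp,hl}; see \cite{survey} for a review. Travelling cnoidal waves have been constructed on FPU lattices \cite{fml}, but they are incompatible with fixed ends and involve no small divisors. Driscoll and O'Neil \cite{driscoll} explained instabilities of the $\beta$-chain through the modified Korteweg--de Vries (mKdV) equation, and the stability of the periodic waves of that equation is now understood \cite{dn,lingsun}. The mKdV approximation, however, says nothing about the short-wavelength modes, which supply almost all of the $2N$ Floquet multipliers. We know of no earlier proof of existence, localization or stability of QBs in the $\beta$-chain at $E\sim1/N$ and large $N$.

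In this work we give such a proof, for both signs of $\beta$ and with no smallness condition on $R$. We replace \eqref{old} by a profile which is exact as $N\to\infty$, with an error bound on every mode. We count all unstable multipliers, and find that the thresholds depend on the seed and are finite in number.

We first rewrite the model and describe its long-wave limit. We then state the results for the chain and compare them with (QB-2) and (QB-3). The proofs occupy three appendices. They use the separation of singular sites and Cartan's estimate, as in the method of Craig, Wayne and Bourgain \cite{cw,bourgain}, Jarn\'{\i}k's convexity argument for lattice points \cite{jarnik}, and the Krein signature \cite{ys}.

\section{The model}

The equations of motion are
\begin{equation}\label{chain}
\ddot x_n=x_{n+1}-2x_n+x_{n-1}+\beta\big[(x_{n+1}-x_n)^3-(x_n-x_{n-1})^3\big]
\end{equation}
for $1\le n\le N$, with $x_0=x_{N+1}=0$. We put
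\[
M=N+1,\quad h=\frac{\pi}{M},\quad \delta=\frac{h^2}{24},\quad
\omega_q=2\sin\frac{qh}{2},\quad w_q=\frac{\omega_q}{h}.
\]
Thus $w_q=q-\delta q^3+\dots$ is odd in $q$, and $2|q|/\pi\le|w_q|\le|q|$ for $|q|\le N$. The normal modes and their energies are defined by
\[
x_n=\sqrt{2/M}\sum_{q=1}^NQ_q\sin(qhn),\qquad
E_q=\tfrac12(\dot Q_q^2+\omega_q^2Q_q^2).
\]

We introduce a frequency parameter $e$ and a coupling $g$ of the same sign as $\beta$, and set
\begin{equation}\label{scale}
\tau=\frac{ht}{1-\delta e},\qquad
\beta\varepsilon^2=\frac{2\delta g}{1-\delta e},\qquad
a_{\pm q}=\frac{\omega_qQ_q\mp i\dot Q_q}{\varepsilon\sqrt{2M}}.
\end{equation}
Then $E_q=M\varepsilon^2|a_q|^2$ and $x_{n+1}-x_n=\varepsilon u(\theta_n,\tau)$, where $\theta_n=(n+\frac12)h$ and $u=\sum_{1\le|q|\le N}a_q\cos q\theta$. With $[U]_q=\frac2M\sum_{n=0}^NU(\theta_n)\cos q\theta_n$, equation \eqref{chain} becomes
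\[
-i\partial_\tau a_q=w_q\big(a_q-\delta ea_q+\delta g[u^3]_q\big).
\]

We look for solutions $a_q=\sum_ma_{q,m}{\rm e}^{im\tau}$, where $m$ runs over the odd multiples of $q_0$. A pair $p=(q,m)$ is called a \emph{site}. A sequence is \emph{even} if $a_{-p}=a_p$. Real even sequences describe real time-reversible orbits. The equation to solve is
\begin{equation}\label{main}
D(0)a-ea+g[u^3]=0,\qquad
D_p(\nu)=\frac{\nu_p-\nu}{\delta w_q},\qquad \nu_p=w_q-m,
\end{equation}
where $D(\nu)$ is diagonal.

A deviation $\xi_q={\rm e}^{i\nu\tau}\sum_m\xi_{q,m}{\rm e}^{im\tau}$ solves the linearized equations if $T(\nu)\xi=0$, where
\begin{equation}\label{T}
T(\nu)=D(\nu)+V,\qquad
(V+e)_{pp'}=\frac{6g}{M}\sum_{n=0}^N\cos q\theta_n\cos q'\theta_n\;\widehat{u^2}(\theta_n,m-m').
\end{equation}
Here the hat denotes the Fourier coefficient in $\tau$. For real even $a$ the matrix $V$ is real and symmetric. The \emph{Floquet exponents} $\nu$ are the eigenvalues of
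\[
H=\diag(\nu_p)+\delta\diag(w_q)V.
\]
Modulo $2q_0$ there are $2N$ of them. By Floquet's theorem, the numbers $-{\rm e}^{i\pi\nu/q_0}$ are the eigenvalues of the linearized flow over half a period, with the same Jordan structure. The Floquet multipliers are their squares, $\mu={\rm e}^{2\pi i\nu/q_0}$.

\section{A crosslink to cnoidal waves}\label{cnoidal}

At a fixed site, $D_p(0)\to-q^2$ as $N\to\infty$ if $m=q$, and $|D_p(0)|\to\infty$ otherwise. The formal limit of \eqref{main} is therefore a standing wave $u=f(\theta+\tau)+f(\theta-\tau)$ with
\begin{equation}\label{limit}
f''-ef+g\big(f^3+3\av{f^2}f\big)=0,
\end{equation}
where $\av\cdot$ is the average over a period.

Our amplitude parameter is the nome $s\in(-1,1)$ of an elliptic modulus $k$. Negative $s$ corresponds to $k^2<0$. Let $\KK,\EE$ be the complete elliptic integrals, $b=1-2k^2$ and $\gamma=2\KK q_0/\pi$. We take
\begin{equation}\label{f}
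g=32q_0^2s,\qquad
f(\theta)=\sum_{n=1,3,\dots}\frac{s^{(n-1)/2}}{1+s^n}\cos nq_0\theta .
\end{equation}
By the Fourier series of cn, $\sqrt g\,f=\sqrt2\,\gamma k\,{\rm cn}(\gamma\theta,k)$. Hence $f''+b\gamma^2f+gf^3=0$, and \eqref{limit} holds with $e=e_\infty(s)=3R_\infty(s)-b\gamma^2$, where
\begin{equation}\label{R}
R_\infty(s)=g\av{f^2}=16q_0^2\sum_{n=1,3,\dots}\frac{s^n}{(1+s^n)^2}.
\end{equation}
The function $R_\infty$ is an increasing bijection from $(-1,1)$ to $\mathbb R$.

The mKdV equation linearized at this wave gives the operator
\[
\LL\psi=-i\big(\psi''+(3gf^2+b\gamma^2)\psi\big)'
\]
on $2\pi$-periodic functions of mean zero. Its matrix in the basis ${\rm e}^{iq\theta}$ is real, and it preserves each \emph{class} of wave numbers $q$ modulo $2q_0$. Non-real eigenvalues correspond to instability. Put
\begin{equation}\label{Theta}
F(z)=z(z^2-2bz+1),\qquad z_c=\frac{2\EE}{\KK}-1,\qquad
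\Theta(k)=1-\frac{\KK}{\pi}\int_0^{z_c}\frac{z_c-z}{\sqrt{F(z)}}\,dz .
\end{equation}
The last formula applies for $0<k\le k_*$, where $k_*=0.9089\ldots$ is the root of $2\EE=\KK$.

\begin{proposition}\label{spec}
The function $\Theta$ increases strictly from $0$ to $1$ on $(0,k_*]$. For $1\le l\le q_0$ let $s_l$ be the nome at which $\Theta=l/q_0$. Suppose that $s\in(-1,1)$ differs from all $s_l$, and let $j(s)$ be the number of $s_l$ below $s$.

In each class the eigenvalues of $\LL$ are nonzero and algebraically simple, apart from a double eigenvalue $0$ in the class of $q_0$. The total number of non-real eigenvalues is $4j(s)$ if $j(s)<q_0$, and $4q_0-2$ if $j(s)=q_0$.
\end{proposition}

The stability criterion for the mKdV wave contained in this statement is not new \cite{driscoll,dn,lingsun}. To pass to the chain we also need the multiplicities, so we give a full derivation in Appendix~\ref{appspec}.

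\section{$q$-Breathers in long $\beta$-FPU chains}

\subsection{Existence}

Define the profile
\begin{equation}\label{profile}
E_q^\infty=\frac{8\pi^2q_0^2}{3\beta M}\,\frac{s^n}{(1+s^n)^2}
\quad\text{if $q=nq_0$ with $n$ odd},\qquad
E_q^\infty=0\quad\text{otherwise}.
\end{equation}

\begin{theorem}\label{exist}
Fix $q_0\ge1$ and $0<\hat s<\bar s<1$. For every sufficiently large $N$ there is a set $\cG_N\subset[-\hat s,\hat s]\setminus\{0\}$, whose complement in $[-\hat s,\hat s]$ has measure at most $\exp(-N^{1/4})$, with the following property.

For $s\in\cG_N$ and any $\beta$ of the same sign as $s$, the chain \eqref{chain} has a time-reversible periodic orbit. Its frequency $\Omega$ and total energy $E$ satisfy
\[
\Omega=hq_0\big(1+\delta e_\infty(s)+O(N^{-4})\big),\qquad
\frac{6\beta EM}{\pi^2}=R_\infty(s)\big(1+O(N^{-2})\big).
\]
For all times $t$ and all modes $1\le q\le N$,
\begin{equation}\label{loc}
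|E_q(t)-E_q^\infty|\le CN^{-2}E\,\bar s^{\,q/q_0}.
\end{equation}
All constants depend only on $q_0,\hat s,\bar s$.
\end{theorem}

The proof is in Appendix~\ref{appexist}. No arithmetic condition is imposed on $N$. The excluded amplitudes account for resonances with the tail, of the kind seen in \cite{penati,karve}.

\subsection{The localization length}

By \eqref{profile} and \eqref{loc}, $E_q(t)\le CE\bar s^{\,q/q_0}$ over the whole spectrum. Here $\bar s$ may be as close to $\hat s$ as we wish. By \eqref{profile}, a bound of this form with $\bar s<|s|$ cannot hold uniformly in $N$. The localization length, in mode numbers, is therefore
\[
\ell=\frac{q_0}{\ln(1/|s|)},
\]
where $s$ is found from the energy through \eqref{R}. It is finite for every $R$, so there is no delocalization threshold on the scale $E\sim1/N$.

In the limit $N\to\infty$ the parameter in \eqref{old} equals $\lambda=s^2/(1+s)^4$. The true ratio of successive nonzero terms of \eqref{profile} tends to $s^2$, so \eqref{old} is its leading approximation at small $s$. For $\beta>0$ the energy of the seed saturates and $\lambda$ stays below $1/16$.

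For $R\gg q_0^2$, comparing \eqref{R} with an integral gives $\ell\simeq R/(4q_0)$. Summing \eqref{old} and solving for $\lambda$, as was done in \cite{kanakov,flachponno}, gives $\sqrt\lambda/(1-\lambda)=R/(16q_0^2)$ and hence $\ell\simeq R/(8q_0)$. That procedure thus anticipates the correct scaling but yields half of the true length.

\subsection{Stability of $q$-breathers}

\begin{theorem}\label{stab}
Fix $q_0,\hat s,\bar s$ as in Theorem~\ref{exist}, and fix $\epsilon_0>0$. Let $N$ be sufficiently large, and let $s\in\cG_N$ be at distance at least $\epsilon_0$ from $s_1,\dots,s_{q_0}$. Then the number of Floquet multipliers of the QB with $|\mu|>1$, counted with multiplicity, is exactly
\[
2j(s)\quad\text{if }j(s)<q_0,\qquad\qquad 2q_0-1\quad\text{if }j(s)=q_0 .
\]
They satisfy
\begin{equation}\label{rate}
\ln|\mu|=\frac{\pi^3}{12q_0M^2}\big(|\im\Lambda|+o(1)\big),
\end{equation}
where $\Lambda$ runs over the eigenvalues of $\LL$ in the lower half-plane. The Floquet matrix has no nontrivial Jordan block, except possibly the block of size two at $\mu=1$ associated with time translation.

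In particular, for $s<s_1$, which includes the whole range $\beta<0$, all $2N$ multipliers lie on the unit circle and the QB is linearly stable. For $s>s_1$ it is unstable.
\end{theorem}

The proof is in Appendix~\ref{appstab}. The thresholds in energy are $R_l=R_\infty(s_l)$. Formula \eqref{dTheta} below gives $\Theta=k+k^3/8+O(k^5)$, while $R_\infty=q_0^2k^2(1+3k^2/8+O(k^4))$. Hence
\[
R_l=l^2\Big(1+\frac{l^2}{8q_0^2}+O\big(l^4/q_0^4\big)\Big),\qquad
R_{q_0}\approx1.42\,q_0^2 .
\]
The last value comes from \eqref{R} and the known nome $0.10765\ldots$ of $k_*$.

The values $R_l=l^2$ were derived in \cite{source} at fixed $q_0/N$, and were compared there with numerics for $q_0=3$. For that seed our first correction to $R_1$ is only $1/72$, which is consistent with the agreement reported. For the seed $q_0=1$ of the FPU experiment the threshold is about $42$ percent higher than the prediction $R=1$.

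\section{Conclusion}

We have shown that long $\beta$-FPU chains carry exponentially localized periodic orbits throughout the energy scale $E\sim1/N$. Their profile is given by a cnoidal wave. For all but a stretched-exponentially small set of amplitudes the tail modes add no instability, and away from the thresholds the unstable multipliers are exactly those predicted by the mKdV equation. The rescaling $(M,q_0)\to(rM,rq_0)$ of \cite{kanakov} turns each of these orbits into a localized orbit of the same energy density in arbitrarily long chains. Theorem~\ref{stab} is not inherited under this rescaling.

Some questions remain open. We keep the seed fixed, give no explicit lower bound on $N$, and prove stability only in the linear sense. Our orbits lie within $\exp(-c\sqrt N)$ of an analytic curve issuing from the normal mode, but we do not claim that they are joined by exact orbits across the excluded resonances.

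\appendix
\section{QB existence and localization}\label{appexist}

Throughout, $N$ is large and $C,c>0$ are independent of $N$ and $s$.

\subsection{A truncated orbit}

Put $\rho_0=\ln(1/\bar s)/(2q_0)$ and choose $\rho_1$ with $\rho_0<\rho_1<\ln(1/\hat s)/(2q_0)$. Define
\[
d(p,p')=\max\big(\big||q|-|q'|\big|,\,|m-m'|\big),\qquad
\|a\|_\rho=\sum_p|a_p|\,{\rm e}^{\rho\max(|q|,|m|)}.
\]
For a matrix, $\|V\|_\rho$ denotes the supremum of the row and column sums of $|V_{pp'}|{\rm e}^{\rho d(p,p')}$. This norm is submultiplicative.

For an integer $l$ we have $\cos l\theta_n=\pm\cos l^*\theta_n$, where $l^*=\dist(l,2M\mathbb Z)$. The map $l\mapsto l^*$ does not increase distances. Hence $[u^3]$ comes from a trilinear map which is bounded uniformly in $N$, and $\|V\|_\rho\le|e|+C|g|\,\|a\|_\rho^2$.

Let $a^\infty$ be the even sequence supported on $m=q$ whose entries are the coefficients in \eqref{f}. We always take $g=32q_0^2s$.

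\begin{lemma}\label{trunc}
There is a connected complex neighbourhood $\cU$ of $[-\hat s,\hat s]$, independent of $N$, and there are holomorphic functions $a^N(s),e^N(s)$ on $\cU$, real for real $s$, with the following properties. The sequence $a^N$ is even, is supported on $|q|\le\sqrt N$, and solves \eqref{main} with $e=e^N$ on those sites. Moreover
\[
a^N_{q_0,q_0}=(1+s)^{-1},\qquad
\|a^N-a^\infty\|_{\rho_1}+|e^N-e_\infty|\le CN^{-2}.
\]
\end{lemma}

\begin{proof}
On sequences supported in $|q|\le\sqrt N$ the sum defining $[u^3]$ equals the corresponding integral over $\theta$. We may therefore use the integral and work in the fixed space of even sequences with all $q\ne0$.

Let $G_N$ be the diagonal operator equal to $D(0)^{-1}$ for $|q|\le\sqrt N$ and to $0$ elsewhere. Let $G_\infty$ equal $-q^{-2}$ for $m=q$ and $0$ elsewhere. For $|q|\le\sqrt N$ we have $(G_N)_p=-q^{-2}+O(\delta)$ if $m=q$, and $|(G_N)_p|\le2\delta|q|$ if $m\ne q$. Thus at all sites
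\begin{equation}\label{G}
|(G_N-G_\infty)_p|\le C\min(N^{-1},q^2N^{-2}).
\end{equation}
Consider the system
\[
a+G\big(-ea+g[u^3]\big)=0,\qquad a_{q_0,q_0}=(1+s)^{-1}.
\]
For $G=G_\infty$ it is solved by $(a^\infty,e_\infty)$. Its derivative with respect to $(a,e)$ at this solution is the identity plus a compact operator. We show that it is injective for real $s$.

An element of the kernel gives an even function $\psi$, antiperiodic under $\theta\to\theta+\pi/q_0$ and without a $\cos q_0\theta$ component, such that
\begin{equation}\label{kernel}
\psi''+(3gf^2+b\gamma^2)\psi=c_1f .
\end{equation}
Here $c_1+6g\av{f\psi}$ is the variation of $e$. For $s=0$ this forces $c_1=0$ and $\psi=0$. For $s\ne0$ the even solutions $(\psi,c_1)$ of \eqref{kernel} form a plane, spanned by $\psi_1=f+\theta f'$ and $\psi_2=\partial_s(\sqrt{|s|}f)$. Antiperiodicity requires $\psi(\pi/2q_0)=0$, which holds for $\psi_2$ and fails for $\psi_1$. The first Fourier coefficient of $\psi_2$ is $\partial_s\big(\sqrt{|s|}/(1+s)\big)\ne0$. So again $\psi=0$ and $c_1=0$.

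The analytic implicit function theorem, with parameters $(s,G)$, now applies uniformly on $[-\hat s,\hat s]$, because $\|G_N-G_\infty\|\to0$. The rate $N^{-2}$ follows from the second bound in \eqref{G}, since $a^\infty$ decays at a rate strictly greater than $\rho_1$.
\end{proof}

From now on $V$, $T$ and $H$ refer to $(a^N,e^N)$. At $s=0$ we have $u=2\cos q_0\theta\cos q_0\tau$ and $e^N=e_0$, where $e_0=D_{(q_0,q_0)}(0)$. Equation \eqref{main} at the site $(q_0,q_0)$ gives $e^N=e_0+\frac94g+O(g^2)$. Therefore
\begin{equation}\label{V1}
V=-e_0+gV^1+O(g^2),\qquad
V^1=-\tfrac94+\big[12\cos^2q_0\theta\cos^2q_0\tau\;\cdot\;\big],
\end{equation}
uniformly in $N$, by Cauchy's estimates.

\subsection{Packets of resonant sites}

We use the scales
\[
L=N^{0.32},\qquad B=N^{0.3},\qquad \eta=\exp(-N^{0.28}).
\]
Let $C_0\ge q_0^2$ bound, for all $s\in\cU$, both $\|V\|_{\rho_1}$ and the operator norm of $V$ with respect to
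\[
\|\xi\|_*^2=\sum_p|\xi_p|^2/|w_q|.
\]
The second norm is controlled by the first, because $|w_q/w_{q'}|\le C(1+d(p,p'))$. Put $W=10C_0$ and attach to each site the disc
\[
\Delta_p=\{\nu:|D_p(\nu)|\le W\}.
\]
It has centre $\nu_p$ and radius $W\delta|w_q|=O(1/N)$, and it does not depend on $s$.

Call a site \emph{low} if $|q|\le N^{0.6}$. For low sites $\nu_p=q-m-\delta\phi(q)$, where $\phi'(q)=3q^2(1+o(1))$ and $\delta\phi(q)=o(1)$. Suppose that two distinct low sites have intersecting discs, and let $\bar q=\max(|q|,|q'|)$. Then $q-m=q'-m'$ and
\[
\tfrac12\bar q^2\le\tfrac23|q^3-q'^3|\le|\phi(q)-\phi(q')|\le2W\bar q .
\]
So both sites belong to one of the \emph{cores}
\[
P_j=\{(q,m):\ q-m=j,\ |q|\le4W\},\qquad j\in\mathbb Z .
\]
Note that $0\in\Delta_{(q_0,q_0)}$ and $(q_0,q_0)\in P_0$.

Join two sites outside the cores if their discs intersect and $d(p,p')\le B$. The connected components are the \emph{tail packets}. By a \emph{packet} we mean a core or a tail packet, and we write $\Delta_P=\bigcup_{p\in P}\Delta_p$.

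\begin{lemma}\label{geom}
There is $n_0$, independent of $N$, such that the following hold.

(i) Each packet has at most $n_0$ sites and diameter at most $B$. On a tail packet $q$ has one sign.

(ii) Let $P\ne P'$ and $\Delta_P\cap\Delta_{P'}\ne\emptyset$. Then $d(P,P')>B$ and $\diam P+\diam P'=o(d(P,P'))$. If $P$ has a site with $|q|<\sqrt N$, then $|q|<\sqrt N$ on all of $P$ and $|q'|\ge N^{0.6}-B$ on all of $P'$.
\end{lemma}

\begin{proof}
Fix a constant $\Gamma$ and a site $p$ with $|q|\ge\sqrt N$. Let $Y$ be the set of sites $p'$ with $d(p,p')\le L$ and $|\nu_{p'}-\nu_p|\le\Gamma\delta|q|$. On $Y$ we have $w_{q'}-w_q=m'-m+o(1)$. Hence $q'$ has the sign of $q$ and determines $m'$.

Take three sites of $Y$ with $q_1<q_2<q_3$, and put $l_1=q_2-q_1$, $l_2=q_3-q_2$. Since $w''=-6\delta w$, there is $\bar q\in(q_1,q_3)$ with
\[
|l_2w_{q_1}-(l_1+l_2)w_{q_2}+l_1w_{q_3}|
=3\delta|w_{\bar q}|\,l_1l_2(l_1+l_2)=O(L^3/N)=o(1).
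\]
The same combination of the $\nu_{p_i}$ has modulus at most $2(l_1+l_2)\Gamma\delta|q|=o(1)$. The same combination of the $m_i$ is an integer, so it vanishes, and the first two combinations are equal. As $|w_{\bar q}|\ge|q|/2$, we obtain $l_1l_2\le2\Gamma$. Choosing the first, middle and last sites of $Y$ gives
\begin{equation}\label{Y}
|Y|\le2+3\sqrt\Gamma,\qquad\text{and}\qquad
\diam Y\le2\Gamma+1\quad\text{if }|Y|\ge3 .
\end{equation}

A site outside the cores with $|q|<\sqrt N$ is joined to no other site. Any other connected set of $n_0$ tail sites lies in a set $Y$ with $\Gamma=3n_0W$. Choose $n_0>8W$ with $n_0>2+3\sqrt{3n_0W}$. Then no such set exists. Tail packets with two sites have diameter at most $B$ by definition, and larger ones have bounded diameter by \eqref{Y}. This proves (i).

For (ii), suppose first that $P$ has a site with $|q|<\sqrt N$. Then $P$ is a core or a single site. The site of $P'$ whose disc meets $\Delta_P$ cannot be low, and all the claims follow. Now let $|q|\ge\sqrt N$ on both packets. If both are single sites, the claims hold by definition. Otherwise $P\cup P'$ has at least three sites. If $d(P,P')\le L/2$, then \eqref{Y} with $\Gamma=6n_0W$ bounds its diameter, and $P$ would be joined to $P'$. So $d(P,P')>L/2$, and $B=o(L)$ finishes the proof.
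\end{proof}

\subsection{Reduction to the packets}

The \emph{box} of a packet $P$ consists of the sites within distance $B$ of $P$. Let $H_P$ and $T_P$ be the restrictions of $H$ and $T$ to the box. By Lemma~\ref{geom}, the discs of the sites of the box outside $P$ are disjoint from $\Delta_P$. Gershgorin's theorem shows that $H_P$ has exactly $|P|$ eigenvalues in $\Delta_P$, and that they lie in the concentric discs of ten times smaller radii.

We call these eigenvalues the \emph{local exponents} and denote their collection by $\Sigma_P$. Their symmetric functions are holomorphic in $s\in\cU$. Since $V_{-p,-p'}=V_{pp'}$, we have $\Sigma_{-P}=-\Sigma_P$.

Given $\nu_0\in\mathbb C$, call $P$ \emph{active} if $\nu_0\in\Delta_P$. Let $\cA$ be the finite union of the active packets and $\cN$ its complement. For $|\nu-\nu_0|\le\eta$ we have $|D_p(\nu)|\ge W-1$ on $\cN$. Thus $T_{\cN\cN}$ is invertible by a Neumann series which converges in $\|\cdot\|_{\rho_1}$. Define
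\[
S(\nu)=T_{\cA\cA}-V_{\cA\cN}T_{\cN\cN}^{-1}V_{\cN\cA},
\]
and let $S_P(\nu)$ be the analogous Schur complement of $T_P$ onto $P$.

\begin{lemma}\label{schur}
For $|\nu-\nu_0|\le\eta$ and $0\le\rho<\rho_1$, with $P$ running over the active packets,
\[
\Big\|S(\nu)-\bigoplus_PS_P(\nu)\Big\|_\rho\le C{\rm e}^{-(\rho_1-\rho)B},\qquad
\|S_P(\nu)^{-1}\|_0\le\dist(\nu,\Sigma_P)^{-n_0}.
\]
\end{lemma}

\begin{proof}
The Neumann series express $S$ and $S_P$ as sums over paths of sites. A path of total length at most $B$ which starts in $P$ stays in the box of $P$, and this box meets $\cA$ only in $P$. Such paths contribute equally to $S$ and $S_P$. The longer paths contribute at most $C{\rm e}^{-(\rho_1-\rho)B}$.

Next, $S_P^{-1}$ is a block of $T_P^{-1}$. On the boundary of $\Delta_P$, and outside it up to distance $\eta$, we have $|D_p|\ge W-1$ on the whole box, so $\|T_P^{-1}\|_0\le1$. Inside $\Delta_P$ apply the maximum principle to $T_P(\nu)^{-1}\prod_{\nu'\in\Sigma_P}(\nu-\nu')$. This function is holomorphic there, and each scalar factor has modulus less than $1$.
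\end{proof}

\subsection{The small divisors}

Call two distinct packets \emph{unlike} unless both are tail packets of the same sign. We must keep their exponents apart. The exponents of packets of one sign do not all move in the same direction as $s$ varies, as \eqref{anchor} will show. We therefore estimate them at one imaginary value of $s$ and use analyticity.

\begin{lemma}\label{divisors}
There is a set $\cG_N$, of the size stated in Theorem~\ref{exist}, on which:

(a) local exponents of unlike packets differ by at least $\eta$;

(b) $S_{P_0}(0)$ has an inverse of norm at most $C/\eta$ on even vectors.
\end{lemma}

\begin{proof}
First take $g=iN^{-4}$. Let $\nu\in\Sigma_P$, and normalize an eigenvector of $H_P$ so that its largest component is $\xi_p=1$. Row $p$ of $T_P(\nu)\xi=0$ and \eqref{V1} give $D_p(\nu)-e_0=O(g)$. Hence $p\in P$ and
\begin{equation}\label{rough}
\nu=\nu_p^0+O(\delta w_qg),\qquad
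\nu_p^0=\nu_p-\delta w_qe_0=\frac{q_0w_q}{w_{q_0}}-m\in\mathbb R .
\end{equation}

Suppose that $|q|\ge\sqrt N$. If $p'\ne p$ and $V^1_{pp'}\ne0$, then $\big||q|-|q'|\big|\le2q_0$ and $m-m'\in\{0,\pm2q_0\}$. We claim that $|\nu_p^0-\nu_{p'}^0|\ge c/N$. This is clear if $qq'<0$. If $m=m'$, it follows from $|w_q-w_{q'}|\ge w_N-w_{N-1}\ge c/N$. In the remaining case $|m-m'|=2q_0$, while $|w_q-w_{q'}|\le2q_0(1-c/N)$ because $w'=\cos(qh/2)$, and $q_0/w_{q_0}=1+O(N^{-2})$. This proves the claim.

It follows that $|D_{p'}(\nu)-e_0|\ge c$, and row $p'$ gives $\xi_{p'}=O(g)$. Row $p$ now yields $D_p(\nu)-e_0+gV^1_{pp}=O(g^2)$. Here
\[
V^1_{pp}=-\frac94+\frac3M\sum_{n=0}^N(1+\cos2q\theta_n)(1+\cos2q_0\theta_n)=\frac34\chi_q,
\]
where $\chi_q=-1$ if $|q|=M-q_0$ and $\chi_q=1$ otherwise. Thus
\begin{equation}\label{anchor}
\im\nu=\tfrac34\delta N^{-4}\big(\chi_qw_q+O(N^{-3})\big).
\end{equation}

Let $P,P'$ be unlike with $\Delta_P\cap\Delta_{P'}\ne\emptyset$, and let $\nu\in\Sigma_P$, $\nu'\in\Sigma_{P'}$. If $|q|\ge\sqrt N$ on both packets, they have opposite signs, and
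\[
|\chi_qw_q-\chi_{q'}w_{q'}|=\big|\chi_q|w_q|+\chi_{q'}|w_{q'}|\big|\ge c/N,
\]
because $\chi_q\ne\chi_{q'}$ forces $|q|\ne|q'|$. Otherwise Lemma~\ref{geom}(ii) shows that the imaginary part \eqref{anchor} of one exponent dominates the bound \eqref{rough} for the other. In both cases $|\nu-\nu'|\ge N^{-8}$. So the holomorphic function
\[
\Psi_{PP'}(s)=\prod_{\nu\in\Sigma_P,\ \nu'\in\Sigma_{P'}}(\nu-\nu'),
\]
whose factors have modulus less than $1$ on $\cU$, has modulus at least $N^{-8n_0^2}$ at $g=iN^{-4}$.

Let $\Psi_0(s)$ be the determinant of $S_{P_0}(0)$ on even vectors. It is holomorphic and bounded on $\cU$. By \eqref{V1}, $S_{P_0}(0)$ is the restriction of $D(0)-e_0+gV^1$ to $P_0$, up to $O(g^2)$. The entry of $D(0)-e_0$ vanishes for $q=q_0$ and equals $q_0^2-q^2+o(1)$ for $q=3q_0,5q_0,\dots$. On even vectors the first diagonal entry of $V^1$ is $-\frac94+\frac{27}4=\frac92$. Hence $|\Psi_0|\ge cN^{-4}$ at $g=iN^{-4}$.

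We use Cartan's estimate \cite[Lecture 11]{levin} in the following standard form, obtained by applying it along a chain of discs. Let $\mathcal K$ be a compact subset of a connected open set $\cU$. If $\Psi$ is holomorphic with $|\Psi|\le1$ on $\cU$, and $\max_{\mathcal K}|\Psi|\ge{\rm e}^{-A}$ with $A\ge1$, then
\[
{\rm mes}\{s\in\mathcal K\cap\mathbb R:|\Psi(s)|<\eta\}\le C\eta^{c/A},
\]
where $C,c$ depend only on $\mathcal K$ and $\cU$. For our functions $A=O(\ln N)$. Up to the translation $m\to m+2q_0$ there are at most $4N^2$ pairs $P,P'$. We remove $s=0$ and all $s$ at which one of the functions has modulus less than $\eta$. The measure removed is at most
\[
CN^2\exp(-cN^{0.28}/\ln N)\le\exp(-N^{1/4}).
\]
On the remaining set (b) follows from Cramer's rule, and (a) holds for packets with intersecting discs. For disjoint discs the exponents differ by at least $c\delta>\eta$.
\end{proof}

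\subsection{Proof of Theorem~\ref{exist}}

Fix $s\in\cG_N$ and $e=e^N(s)$. We work with real even sequences and the norm $|a|=\sum|a_p|{\rm e}^{\rho_0|q|}$, in which the cubic term is again uniformly bounded.

Take $\nu_0=0$. The only active core is $P_0$. A tail packet $P$ and its mirror image $-P$ are unlike, so Lemma~\ref{divisors}(a) gives $\dist(0,\Sigma_P)\ge\eta/2$.

On $\cA$, replace the weight ${\rm e}^{\rho_0|q|}$ by ${\rm e}^{\rho_0q_P}$, where $q_P=\min_P|q|$. This changes the norm by a factor of at most ${\rm e}^{\rho_0B}$. The new weight is constant on packets. So in the new norm the inverse of $\bigoplus S_P(0)$ on even vectors is bounded by $C\eta^{-n_0}$, by Lemmas~\ref{schur} and \ref{divisors}(b).

For $p\in P$ and $p'\in P'$, Lemma~\ref{geom}(ii) gives $|q_P-q_{P'}|\le(1+o(1))\,d(p,p')$. Lemma~\ref{schur} with $\rho=(\rho_0+\rho_1)/2$ then bounds $S(0)-\bigoplus S_P(0)$ by $C{\rm e}^{-cB}$ in the new norm. Since $\eta^{-n_0}{\rm e}^{-cB}\to0$, the operator $S(0)$ is invertible on even vectors. Returning to the original norm and using block elimination, we obtain
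\[
|T(0)^{-1}|\le{\rm e}^{CB}\quad\text{on even sequences}.
\]

The residual $\mathcal R$ of $a^N$ in \eqref{main} is the part of $g[u^3]$ with $|q|>\sqrt N$. Hence $|\mathcal R|\le C{\rm e}^{-(\rho_1-\rho_0)\sqrt N}$. For $a=a^N+\xi$, equation \eqref{main} reads
\[
\xi=-T(0)^{-1}\big(\mathcal R+\mathcal Q(\xi)\big),
\]
where $\mathcal Q$ consists of bounded quadratic and cubic terms. Since $B=o(\sqrt N)$, the right-hand side is a contraction of a ball $|\xi|\le{\rm e}^{-c\sqrt N}$. Its fixed point gives an exact solution $\tilde a$ with
\begin{equation}\label{close}
|\tilde a-a^N|\le{\rm e}^{-c\sqrt N},\qquad |\tilde a-a^\infty|\le CN^{-2}.
\end{equation}
The sequence $D(0)\tilde a$ is summable, so $\tilde a$ defines a classical solution of \eqref{chain}.

By \eqref{scale}, $M\varepsilon^2=8\pi^2q_0^2s(3\beta M)^{-1}(1+O(N^{-2}))$, and the quartic part of the energy is $O(\delta M\varepsilon^2)$. The formula for $E$ and the bound \eqref{loc} now follow from \eqref{close} and $E_q=M\varepsilon^2|a_q|^2$. Finally, $\Omega=hq_0/(1-\delta e^N)$. \qed

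\section{The spectrum of the cnoidal wave}\label{appspec}

We prove Proposition~\ref{spec}. For $s=0$ the eigenvalues are $-q(q^2-q_0^2)$. Two of them coincide only if $3(q+q')^2+(q-q')^2=4q_0^2$. Within one class this forces $q=-q'=\pm q_0$.

Let $s\ne0$. The operator $\LL$ is a first-order perturbation of $\diag(-q^3)$. By a Neumann series on the circle $|\Lambda|=(n+\frac12)^3$, it has exactly $2n$ eigenvalues inside this circle for large $n$, counted with algebraic multiplicity. The functions $f'$ and $\partial_s(\sqrt{|s|}f)$ lie in its generalized kernel, by \eqref{kernel}. It therefore suffices to exhibit $2n-2$ nonzero eigenvalues inside the circle which are distinct within each class, and to decide which of them are real.

\subsection{Bloch solutions}

In this appendix a prime on a function of $y=\gamma\theta$ denotes $d/dy$. The function $v=k\,{\rm cn}\,y$ satisfies $v''+bv+2v^3=0$ and $(2v^2+b)^2+4v'^2=1$. Suppose that $\Phi\not\equiv0$ solves
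\begin{equation}\label{bloch}
\Phi'''+(6v^2+b)\Phi'=-i\sigma\Phi,\qquad
\Phi(y+2\KK)={\rm e}^{i\pi\kappa}\Phi(y),
\end{equation}
with $\sigma\ne0$ and $q=q_0\kappa\in\mathbb Z$. Then $\Phi'$ is an eigenfunction of $\LL$ in the class of $q$, with eigenvalue $\Lambda=-\gamma^3\sigma$.

Put $\zeta=2v^2+b-2iv'$. Then
\[
\zeta'=2iv\zeta,\qquad \zeta+\zeta^{-1}=4v^2+2b,\qquad
\zeta'^2=-F(\zeta),\qquad \av\zeta=z_c,
\]
and $\zeta(y+2\KK)=1/\zeta(y)$. The range $J$ of $\zeta$ joins the nonzero roots $z_\pm$ of $F$.

Take $z\ne0$ outside $J$ and $\sigma^2=F(z)$. Set $Z=z-\zeta$ and $\mathcal E=\exp(i\sigma\int_0^ydy/Z)$. From $Z'^2=-F(z-Z)$ we get
\[
Z'''=-(3\zeta-2b)Z',\qquad 2ZZ''-Z'^2-\sigma^2=-Z^2(Z+3\zeta-2b).
\]
Since $(Z\mathcal E)'=(Z'+i\sigma)\mathcal E$ and
\[
(Z\mathcal E)'''=\big[Z'''+i\sigma(2ZZ''-Z'^2-\sigma^2)/Z^2\big]\mathcal E,
\]
the operator $\partial^3+(3\zeta-2b)\partial$ multiplies $Z\mathcal E$ by $-i\sigma$. Comparing coefficients verifies the linearized Miura identity
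\[
\big(\partial^3+(6v^2+b)\partial\big)(\partial-2iv)
=(\partial-2iv)\big(\partial^3+(3\zeta-2b)\partial\big).
\]
So $\Phi=-i(\partial-2iv)(Z\mathcal E)=(\sigma-2vz)\mathcal E$ solves the differential equation in \eqref{bloch}.

Let $\Pi=(z-\zeta)(z-\zeta^{-1})=(\sigma^2-4v^2z^2)/z$. Then
\[
\frac{\Phi'}{\Phi}=\frac{\Pi'}{2\Pi}
+\frac{i\sigma}2\Big(\frac1{z-\zeta}+\frac1{z-\zeta^{-1}}\Big).
\]
The right-hand side has period $2\KK$, and $\Pi$ moves on a segment which avoids $0$. Hence \eqref{bloch} holds with
\begin{equation}\label{kappa}
\kappa=\frac{2\KK}{\pi}\,\sigma\,\Big\langle\frac1{z-\zeta}\Big\rangle,\qquad
d\kappa=\frac{\KK}{\pi}\,\frac{z-z_c}{\sigma}\,dz .
\end{equation}
The second formula follows by averaging $(F'(z)Z-2F(z))/Z^2=Z-2(Z'/Z)'$.

Near a turning point $y_\pm$ of $\zeta$ we have $Z\approx z-z_\pm+\frac14F'(z_\pm)(y-y_\pm)^2$. Integrating shows that $\kappa^2\to1$ as $z\to z_\pm$. As $\kappa$ is odd in $\sigma$ and $d\kappa$ is regular across $J$, the jump of $\kappa$ across $J$ is $\pm2$. Thus $\kappa$ is defined modulo $2$ on the whole curve $\sigma^2=F(z)$. By continuity \eqref{bloch} is solvable at every point of the curve. For $z\to+\infty$, \eqref{kappa} gives $\Lambda=-q^3+O(q)$. Each solution $(\sigma,\kappa)$ has a mirror solution $(-\sigma,-\kappa)$.

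Let $t,z_2,z_3$ be the three roots of $F(z)=\sigma^2$, and let $\kappa_i$ be the value of $\kappa$ at $(z_i,\sigma)$. Using $dz_i/dt=F'(t)/F'(z_i)$ we find
\begin{equation}\label{diff}
\frac{d(\kappa_2-\kappa_3)}{dt}=\frac{2\KK}{\pi}\,\frac{Q(t)}{\sigma(z_2-z_3)},
\end{equation}
where
\[
Q(t)=\tfrac12\big[(z_2-z_c)(z_3-t)+(z_3-z_c)(z_2-t)\big]
=1-bz_c+\tfrac32t(t+z_c-2b).
\]

\subsection{The case $s<0$}

Here $J=[z_-,z_+]$ and $0<z_-<1<z_c<b<z_+$. On $(0,z_-)$, with $\sigma<0$, the function $\kappa$ increases from $0$ to $1$. On $(z_+,\infty)$, with $\sigma>0$, it increases from $1$ to $\infty$. So each $q\ne q_0$ with $1\le q\le n$ gives a real nonzero eigenvalue. With the mirror solutions there are $2n-2$.

It remains to exclude two solutions with equal $\sigma<0$ and with $\kappa$ congruent modulo $2$. They cannot both lie in $(0,z_-)$, and $F$ is monotone on $(z_+,\infty)$. So they would be $z_2\in(0,z_-)$ and $z_3>z_+$, with third root $t\in(0,z_-)$. Now $Q$ is convex, $Q(0)=1-bz_c<0$, and
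\[
2Q(z_-)=-z_c(z_+-z_-)-(z_+-z_c)z_-<0 .
\]
By \eqref{diff}, $\kappa_2-\kappa_3$ is strictly monotone in $t$. Its end values are $2$ and $1$, so it is never an even integer on $(0,z_-)$.

\subsection{The case $s>0$: real eigenvalues}

Here $J$ is the arc $\re z\ge b$ of the unit circle, and $b<z_c<1$. Let $\kappa(z)$, for $z\ge0$ and $\sigma=\sqrt{F(z)}$, be the continuation of \eqref{kappa} from $z>1$. The identity $2z\av{1/Z}=1+(z^2-1)\av{1/\Pi}$ fixes the sign of the jump at $z=1$ and gives $\kappa(0)=2$.

For $k<k_*$, the function $\kappa(z)$ decreases from $2$ to $1+\Theta$ on $[0,z_c]$ and then increases to infinity. For $k\ge k_*$ it increases from $2$, and we set $\Theta=1$.

The classical derivatives of $\KK$ and $\EE$ take the form
\[
\partial_b\KK=\frac{\KK(b-z_c)}{2(1-b^2)},\qquad
\partial_b(\KK z_c)=\frac{\KK(1-bz_c)}{2(1-b^2)}.
\]
They imply
\[
\partial_b\,\frac{\KK(z-z_c)}{\sigma}
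=\partial_z\,\frac{\KK z\big((b-z_c)z+bz_c-1\big)}{(1-b^2)\,\sigma}.
\]
Integration from $0$ to $z_c$ gives, for $0<k<k_*$,
\begin{equation}\label{dTheta}
\frac{d\Theta}{dk}=\frac{\KK\sqrt{F(z_c)}}{\pi k(1-k^2)}>0 .
\end{equation}
As $k\to0$ the integrand in \eqref{Theta} tends to $z^{-1/2}$ and is bounded by $Cz^{-1/2}$, so $\Theta\to0$. Clearly $\Theta(k_*)=1$. This proves the first claim of the proposition.

The equation $\kappa(z)=q/q_0$ thus has the following solutions $z>0$:
\begin{itemize}
\item one for each $q>2q_0$;
\item one for $q=2q_0$, if $s<s_{q_0}$;
\item two for $q=q_0+l$ with $1\le l<q_0$, if $s<s_l$.
\end{itemize}

We check that the eigenvalues are distinct within each class. Suppose that $0<z_2<z_3$ have equal $\sigma$ and congruent $\kappa$. Then $F=\sigma^2$ has three positive roots with sum $2b$. Hence $z_3<2$ and $b>\sqrt3/2$. For $z>z_c$ we have $\sigma\ge\sqrt z\,(z-z_c)$, so on $(0,2)$
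\[
1<\kappa(z)\le2+\frac{2\KK}{\pi}\big(\sqrt2-\sqrt{z_c}\big)
<2+\frac1{2\sqrt{1-k^2}}<3 .
\]
Therefore $\kappa(z_2)=\kappa(z_3)$ and $z_2<z_c<z_3$. On the other hand,
\begin{equation}\label{slope}
\frac{2\KK}{\pi}\frac{d\sigma}{d\kappa}=\frac{F'(z)}{z-z_c}
=F''(z_c)+3(z-z_c)+\frac{F'(z_c)}{z-z_c}.
\end{equation}
From ${\rm dn}(y)\,{\rm dn}(y+\KK)=\sqrt{1-k^2}$ and the Cauchy--Schwarz inequality, $\EE/\KK\ge\sqrt{1-k^2}$. This means $b\le(1+z_c)^2/2-1$, and so
\[
F'(z_c)\ge(1-z_c^2)(1+2z_c)>0 .
\]
Thus \eqref{slope} exceeds $F''(z_c)$ for $z>z_c$ and is below it for $z<z_c$. Integrating in $\kappa$ from its minimum along both branches gives $\sigma(z_3)>\sigma(z_2)$, a contradiction.

\subsection{The case $s>0$: non-real eigenvalues}

For $z<0$,
\[
\kappa=2\pm\frac{i\KK}{\pi}\int_z^0\frac{t-z_c}{\sqrt{-F(t)}}\,dt .
\]
If $s>s_{q_0}$, then $z_c<0$. The integral is positive at $z=z_c$ and tends to $-\infty$ as $z\to-\infty$, so it has a zero. This gives a pair of imaginary eigenvalues in the class of $2q_0$.

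Now let $1\le l<q_0$ and $s>s_l$. Let $z_+$ be the root in the upper half-plane, and put $X=\int_{z_+}^zd\kappa$, so that $\kappa\equiv1+X$ modulo $2$. The function $X^2$ is single-valued and holomorphic in the upper half-plane. It vanishes at $z_+$ and tends to infinity with $z$. On the real axis $\pm X=\kappa(z)\pm1$, and $\re\kappa(z)\ge1+\Theta$ there. Hence $|X|\ge\Theta>l/q_0$ on that axis. By Rouch\'e's theorem there is a point with $\im z>0$ and $\kappa\equiv1+l/q_0$. At this point $\sigma\ne0$.

We show that $\sigma$ is not real. It suffices to prove that $\im\kappa\ne0$ whenever $\sigma>0$ and $\im z>0$. In that situation the roots of $F=\sigma^2$ are $t>0$ and $z_{2,3}=r_1\pm ir_2$, where
\[
r_1=b-t/2,\qquad r_2^2=1-b^2-bt+\tfrac34t^2,\qquad r_2>0 .
\]
Consider $I(t)=\im\kappa_2=-\im\kappa_3$ on a component of $\{t>0:r_2^2>0\}$. By \eqref{diff},
\[
I'(t)=-\frac{\KK\,Q(t)}{2\pi\sigma r_2}.
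\]
At a finite end of the component $I\to0$, and $I\to-\infty$ as $t\to\infty$. If $I$ had a zero, it would have an interior maximum with $I\ge0$. At that maximum $Q=0$ and $Q'\ge0$, that is,
\[
r_2^2=(z_c-r_1)(r_1-t),\qquad z_c-r_1\ge r_1-t .
\]
Since $z_c>b>r_1$, it follows that $r_1>t$ and $r_2\le z_c-r_1$.

On the segment $z=r_1+ir$, $0\le r\le r_2$, we then have $|\arg(z_c-z)|\le\pi/4$. Also $F(z)=\sigma^2+(z-t)(r_2^2-r^2)$ has positive real part, so $|\arg\sqrt F|<\pi/4$. As $\kappa$ is real at $z=r_1$,
\[
I=\frac{\KK}{\pi}\int_0^{r_2}\re\frac{z-z_c}{\sqrt{F(z)}}\,dr<0,
\]
a contradiction.

So the class of $q_0+l$ contains a non-real eigenvalue and, since the matrix of $\LL$ is real, its conjugate. Their mirror images lie in the class of $q_0-l$. These classes are distinct for different $l$. Each real solution which is missing from the list above for $s>s_l$ has now been replaced by a non-real one. The total is
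\[
2\big[(n-2q_0)+1+2(q_0-1)\big]=2n-2,
\]
and the number of non-real eigenvalues is as stated. \qed

\section{QB stability}\label{appstab}

We prove Theorem~\ref{stab}. Let $\tilde V,\tilde H,\tilde S$ refer to the exact orbit $\tilde a$. By \eqref{close}, $\|\tilde V-V\|_0\le C{\rm e}^{-c\sqrt N}$. Hence Lemma~\ref{schur} gives
\begin{equation}\label{Stilde}
\Big\|\tilde S(\nu)-\bigoplus_PS_P(\nu)\Big\|_0\le C{\rm e}^{-cB}.
\end{equation}
By block elimination, the zeros of $\det\tilde S$ in $|\nu-\nu_0|\le\eta$ are the Floquet exponents there, with their algebraic multiplicities. The zeros of $\prod_P\det S_P$ are the local exponents there, since inactive packets have none within distance $c\delta$ of $\nu_0$.

At distance at least $\eta^2$ from all local exponents we have $\|S_P^{-1}\|_0\le\eta^{-2n_0}$, and $\eta^{-2n_0}{\rm e}^{-cB}\to0$. Every matrix on the segment from $\bigoplus S_P$ to $\tilde S$ is then invertible. With the argument principle this yields two facts.

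\begin{itemize}
\item[(F1)] Each Floquet exponent lies within $\eta^2$ of a local exponent.
\item[(F2)] A circle of radius at most $\eta$ which keeps a distance $\eta^2$ from all local exponents encloses equally many Floquet exponents and local exponents.
\end{itemize}

\subsection{Exponents of the tail}

Let $\nu$ be a Floquet exponent within $\eta^2$ of $\Sigma_P$, where $P$ is a tail packet, say with $q>0$. Let $\xi$ be any eigenvector, and take $\nu_0=\nu$.

By Lemma~\ref{divisors}(a), the local exponents of every active core and every active packet with $q<0$ are at least $\eta/2$ away from $\nu$. From $\tilde S(\nu)\xi_\cA=0$, \eqref{Stilde} and Lemma~\ref{schur}, the part of $\xi$ on these packets has $\|\cdot\|_*$-norm at most
\[
C\sqrt N\,\eta^{-n_0}{\rm e}^{-cB}\|\xi_\cA\|_*=o(\|\xi_\cA\|_*).
\]
On $\cN$ we have $|D_p(\nu)|\ge10C_0$, which gives $\|\xi_\cN\|_*\le\frac14\|\xi_\cA\|_*$. Therefore the Krein form
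\[
[\xi,\xi]=\sum_p|\xi_p|^2/w_q
\]
is positive. For a packet with $q<0$ it is negative, by the same argument.

The operator $\tilde H$ is symmetric with respect to this form. The form vanishes on an eigenvector with non-real eigenvalue, and also on an eigenvector which lies in the range of $\tilde H-\nu$. Hence $\nu$ is real and has no nontrivial Jordan block.

\subsection{Exponents of the cores}

For the core $P_j$ write $\nu=j+\delta\Lambda$. Let $\Lambda$ range over the union $\mathcal O_j$ of the discs $|\Lambda+q^3|<W|q|/2$ with $(q,m)\in P_j$. All local exponents of $P_j$ lie well inside this region.

On the line $q-m=j$ we have $D_p(\nu)\to-(q^3+\Lambda)/q$. On the rest of the box $|D_p(\nu)|\ge c/(\delta B)\to\infty$. Outside $P_j$ the reciprocals $1/D_p(\nu)$ converge uniformly in $p$ and $\Lambda$.

By Lemma~\ref{trunc}, $V$ is given on the box, up to $O(N^{-2})$, by \eqref{T} with $u=f(\theta+\tau)+f(\theta-\tau)$ and with the sum replaced by an integral. Between two sites of the line this limit has the entries
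\[
\big(3gf^2+b\gamma^2\big)_{q-q'}+6g\,f_qf_{q'},
\]
where the subscripts denote complex Fourier coefficients. So $S_{P_j}(j+\delta\Lambda)$ converges, uniformly in $\Lambda$ and $s$, to the corresponding Schur complement of $\diag(q)^{-1}(\LL_1-\Lambda)$ in the class of $j+q_0$. Here
\[
\LL_1\psi=\LL\psi-6ig\av{f\psi}f'.
\]

The functional $\psi\mapsto\av{f\psi}$ annihilates the ranges of $\LL$ and $\LL_1$, and the two operators agree on its kernel. Hence they have the same eigenvalues with the same algebraic multiplicities.

For $|q|>4W$ the disc $|\Lambda+q^3|\le W|q|$ is disjoint from all other such discs. By Gershgorin's argument it contains exactly one eigenvalue of the real matrix $\LL_1$, which is therefore real. All remaining eigenvalues of the class lie well inside $\mathcal O_j$. By Hurwitz's theorem they are the limits of the rescaled local exponents of $P_j$, with multiplicities.

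The parameter $s$ stays in a compact set which avoids the thresholds. By Proposition~\ref{spec} and continuity, the nonzero limit eigenvalues in a class are simple and uniformly separated from each other and from zero.

Let $\nu_*$ be a local exponent which corresponds to a nonzero limit eigenvalue $\Lambda$. The matrix $H_{P_j}$ is real, so $\nu_*$ is real exactly when $\Lambda$ is. By Lemma~\ref{divisors}(a) and (F2), the circle of radius $\eta/2$ around $\nu_*$ encloses exactly one Floquet exponent. If $\Lambda$ is real, this exponent is real, because $\tilde H$ is a real matrix. Otherwise its imaginary part is $\delta(\im\Lambda+o(1))$.

Two local exponents of $P_0$ correspond to $\Lambda=0$. They are opposite, since $\Sigma_{P_0}=-\Sigma_{P_0}$. The derivative $\partial_\tau\tilde a$ shows that $\nu=0$ is a Floquet exponent. Its multiplicity is even, because it corresponds to the eigenvalue $-1$ of a symplectic matrix. Tail packets have no local exponent of modulus less than $\eta/2$, so by (F1) both local exponents lie within $\eta^2$ of $0$. By Lemma~\ref{divisors}(a) and (F2), the circle $|\nu|=\eta/2$ encloses exactly two Floquet exponents. Both are therefore zero.

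By (F1) we have accounted for all Floquet exponents. Modulo $2q_0$, the non-real ones are in bijection with the non-real eigenvalues of $\LL$. Half of them have $\im\nu<0$, which means $|\mu|>1$. Proposition~\ref{spec} gives their number, and $\ln|\mu|=2\pi|\im\nu|/q_0$ gives \eqref{rate}. \qed

\begin{thebibliography}{99}
\bibitem{fpu} E.~Fermi, J.~Pasta and S.~Ulam, Los Alamos Report LA-1940 (1955).
\bibitem{prl} S.~Flach, M.~V.~Ivanchenko and O.~I.~Kanakov, Phys. Rev. Lett. {\bf 95}, 064102 (2005).
\bibitem{source} S.~Flach, M.~V.~Ivanchenko and O.~I.~Kanakov, {\it $q$-Breathers in Fermi-Pasta-Ulam chains: existence, localization and stability}, arXiv:nlin/0508039.
\bibitem{deluca} J.~De Luca, A.~J.~Lichtenberg and M.~A.~Lieberman, Chaos {\bf 5}, 283 (1995).
\bibitem{kanakov} O.~I.~Kanakov, S.~Flach, M.~V.~Ivanchenko and K.~G.~Mishagin, Phys. Lett. A {\bf 365}, 416 (2007).
\bibitem{flachponno} S.~Flach and A.~Ponno, Physica D {\bf 237}, 908 (2008).
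\bibitem{qtori} H.~Christodoulidi, C.~Efthymiopoulos and T.~Bountis, Phys. Rev. E {\bf 81}, 016210 (2010).
\bibitem{penati} T.~Penati and S.~Flach, Chaos {\bf 17}, 023102 (2007).
\bibitem{karve} N.~Karve, N.~Rose and D.~Campbell, {\it Periodic orbits in Fermi-Pasta-Ulam-Tsingou systems}, arXiv:2406.10790.
\bibitem{rink} B.~Rink, Commun. Math. Phys. {\bf 261}, 613 (2006).
\bibitem{bp} D.~Bambusi and A.~Ponno, Commun. Math. Phys. {\bf 264}, 539 (2006); {\it Long time stability of low-frequency packets of modes at finite total energy}, arXiv:2609.23119.
\bibitem{hl} E.~Hairer and C.~Lubich, Arch. Rational Mech. Anal. {\bf 205}, 993 (2012).
\bibitem{survey} D.~Bambusi, A.~Carati and A.~Maiocchi, {\it A survey on rigorous results for the dynamics of periodic FPU chains}, arXiv:2606.07018.
\bibitem{fml} G.~Friesecke and A.~Mikikits-Leitner, {\it Cnoidal waves on Fermi-Pasta-Ulam lattices}, arXiv:1208.2805.
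\bibitem{driscoll} C.~F.~Driscoll and T.~M.~O'Neil, Phys. Rev. Lett. {\bf 37}, 69 (1976).
\bibitem{dn} B.~Deconinck and M.~Nivala, Stud. Appl. Math. {\bf 126}, 17 (2011).
\bibitem{lingsun} L.~Ling and X.~Sun, {\it Stability of elliptic function solutions for the focusing modified KdV equation}, arXiv:2109.05454.
\bibitem{cw} W.~Craig and C.~E.~Wayne, Commun. Pure Appl. Math. {\bf 46}, 1409 (1993).
\bibitem{bourgain} J.~Bourgain, {\it Green's Function Estimates for Lattice Schr\"odinger Operators and Applications} (Princeton University Press, 2005).
\bibitem{jarnik} V.~Jarn\'{\i}k, Math. Z. {\bf 24}, 500 (1926).
\bibitem{ys} V.~A.~Yakubovich and V.~M.~Starzhinskii, {\it Linear Differential Equations with Periodic Coefficients} (Wiley, 1975).
\bibitem{levin} B.~Ya.~Levin, {\it Lectures on Entire Functions} (American Mathematical Society, 1996).
\end{thebibliography}
\end{document}
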